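\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{qtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\subs}{\subset}
\newcommand{\F}{\mathcal{F}}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\psw}{\pi sw}
\newcommand{\p}{p\,\pi\chi}
\newcommand{\lp}{\ell\pi\chi}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title[One open set in each small image]{One open set in each small image bounds the order of a $\pi$-base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juh\'asz and Szentmikl\'ossy proved that a Tychonov space has a
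$\pi$-base of order $\le\lambda$ if all points of all its continuous
images have $\pi$-character $\le\lambda$. We show that it suffices for
each image of weight $\le\lambda^+$ to have one non-empty open set of
such points. We derive this from a criterion that is both necessary
and sufficient for the existence of a $\pi$-base of order
$\le\lambda$. Two natural further strengthenings are refuted in ZFC by
compact spaces: the open set cannot be replaced by a comeager set, and
it is not enough that all images of weight $\le\lambda^+$ have
$\pi$-bases of order $\le\lambda$.
\end{abstract}

\maketitle

A classical theorem of Shapirovskii provides every compact Hausdorff
space $X$ with a $\pi$-base of order at most $t(X)$, that is, one in
which no point belongs to more than $t(X)$ members; see \cite{Sh} or
\cite{J}. Building on a notion of Arhangel'skii \cite{A}, Juh\'asz and
Szentmikl\'ossy removed compactness from this theorem by considering
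all Tychonov continuous images of $X$. The least upper bound of their
$\pi$-characters is the projective $\pi$-character $\p(X)$, which does
not exceed $t(X)$ if $X$ is compact.

\begin{qtheorem}[Juh\'asz and Szentmikl\'ossy \cite{JSz}]
Every Tychonov space $X$ has a $\pi$-base of order at most $\p(X)$.
\end{qtheorem}

The $\pi$-character of $X$ alone gives no such bound, as there are
first countable spaces without point-countable $\pi$-bases
\cite{JSSz}. The related results in \cite{Tk}, \cite{JSSz} and
\cite{G} do not use images, but they restrict the density, the
cellularity or the covering properties of $X$.

The theorem above asks something of every point of every image. We
shall prove that a single open set in each image of small weight
suffices. This will come from a criterion that determines the least
order of a $\pi$-base exactly, for every Tychonov space. At the end we
show that the two most natural further strengthenings are false.

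Unless we say otherwise, spaces are non-empty and Tychonov, and
\emph{image} means continuous image. The letter $\lambda$ denotes an
infinite cardinal and $I=[0,1]$. As in \cite{J}, cardinal functions
take only infinite values, and $\psw(X)$ is the least order of a
$\pi$-base of $X$. As in \cite{JSz}, for a cardinal function $\varphi$
we write $p\,\varphi(X)$ for the supremum of $\varphi$ over the images
of $X$. We apply this to
$$\lp(Y)=\min\big\{\sup_{y\in U}\pi\chi(y,Y): U\subs Y \text{ is
non-empty and open}\big\}.$$
Clearly $p\,\lp(X)\le\p(X)$.

To see that the gap can be arbitrarily large, we recall some standard
facts that will be needed again later. Any image $Y$ of a compact
space is the image of a closed subspace $Z$ under an irreducible map
$\phi$. For non-empty open $O\subs Z$ the set
$\phi^\#(O)=Y\setminus\phi[Z\setminus O]$ is then non-empty and open,
and its preimage lies in $O$. It follows that $\phi$ takes nowhere
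dense sets to nowhere dense sets, and that
\begin{equation}\label{irr}
\psw(Y)\le\psw(Z),\qquad \pi\chi(\phi(z),Y)\le\pi\chi(z,Z)\quad(z\in Z).
\end{equation}

\begin{example}
Let $\kappa$ be an uncountable regular cardinal and let
$X=(\kappa+1)\times I$. Then $p\,\lp(X)=\omega$ and $\p(X)\ge\kappa$.
\end{example}

\begin{proof}
The last point of the image $\kappa+1$ has $\pi$-character $\kappa$.
Given any image $Y$, take $Z$ and $\phi$ as above. The points of $Z$
with the least possible first coordinate form a second countable open
subset $O$ of $Z$. By \eqref{irr}, all points of $\phi^\#(O)$ have
countable $\pi$-character.
\end{proof}

Our main result is the following.

\begin{theorem}\label{main}
If $\lp(Y)\le\lambda$ for every image $Y$ of $X$ with
$w(Y)\le\lambda^+$, then $\psw(X)\le\lambda$. In particular,
$\psw(X)\le p\,\lp(X)$.
\end{theorem}

For instance, a space with no point-countable $\pi$-base maps onto a
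space of weight $\omega_1$ in which the points of uncountable
$\pi$-character are \emph{dense}. The method of \cite{JSz} produces
one such point. The difficulty in producing many is that a point may
regain small $\pi$-character when further coordinates are added to the
image. Two definitions are needed to state the criterion behind
theorem \ref{main}.

\begin{definition}
A subset $C$ of a topological space $Y$ is \emph{$\lambda$-closed} if
it includes the closure of each of its subsets of size $\le\lambda$.
We call $Y$ \emph{almost $\lambda$-tight} if every dense
$\lambda$-closed subset of $Y$ has dense interior.
\end{definition}

A point at which the tightness or the $\pi$-character is at most
$\lambda$ belongs to every dense $\lambda$-closed set. So a space with
a dense open set of such points is almost $\lambda$-tight.

\begin{definition}
A set $\F$ of non-zero continuous functions from $X$ to $I$ is a
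\emph{$\pi$-family} if the sets $\coz g=\{x:g(x)>0\}$, for $g\in\F$,
form a $\pi$-base of $X$. For $A\subs\F$ we denote by $X_A$ the image
of $X$ under the diagonal map $e_A:X\to I^A$.
\end{definition}

\begin{theorem}\label{exact}
We have $\psw(X)\le\lambda$ if and only if the following two
conditions hold.
\begin{enumerate}[\upshape(a)]
\item $\pi(U)\le\lambda\cdot d(U)$ for every non-empty open $U\subs X$.
\item There is a $\pi$-family $\F$ on $X$ such that $X_A$ is almost
$\lambda$-tight whenever $A\subs\F$ and $|A|\le\lambda^+$.
\end{enumerate}
If $X$ is compact, then {\upshape(a)} may be omitted.
\end{theorem}

It is convenient to work on $X$ itself, with the topology consisting
of the preimages under $e_A$ of the open subsets of $X_A$. The terms
\emph{$A$-open}, \emph{$A$-dense} and so on refer to this topology.
An \emph{$A$-basic} set is a non-empty finite intersection of sets
$g^{-1}(J)$, where $g\in A$ and $J$ is a relatively open subinterval
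of $I$ with rational endpoints. There are at most $|A|+\omega$ such
sets, they form a base for this topology, and each of them involves
only finitely many members of $A$.

For $D\subs X$, let $[D]_A$ be the union of the $A$-closures of the
subsets of $D$ of size $\le\lambda$. This is the preimage under $e_A$
of the smallest $\lambda$-closed set that includes $e_A[D]$. Hence
$[[D]_A]_A=[D]_A$, and $[D]_B\subs[D]_A$ if $A\subs B$. If $D$ is
$A$-dense and $X_A$ is almost $\lambda$-tight, then the $A$-interior
of $[D]_A$ is $A$-dense.

Call an open set \emph{tame} if, as a subspace, it has a $\pi$-base of
order $\le\lambda$. A maximal disjoint family of tame sets shows that
a space is tame as soon as each of its non-empty open sets has a
non-empty tame open subset.

We first examine the failure of (a).

\begin{proposition}\label{dens}
Let $\F$ be a $\pi$-family on $X$ and suppose that {\upshape(a)}
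fails. Then there is $A\subs\F$ with $|A|\le\lambda^+$ such that the
points of $\pi$-character $\lambda^+$ are somewhere dense in $X_A$.
If $X$ is compact, then moreover $X_A$ is not almost $\lambda$-tight.
\end{proposition}

\begin{proof}
Let $\pi(U)>\mu=\lambda\cdot d(U)$. A disjoint family of open subsets
of $U$ of $\pi$-weight $\le\mu$ has at most $\mu$ members, so its
union is not dense in $U$. Taking a maximal such family, we find
$g_0\in\F$ such that $W=\coz g_0\subs U$ and every non-empty open
subset of $W$ has $\pi$-weight $>\mu$. Fix a dense set $Q\subs W$ with
$|Q|\le\mu$.

We choose $g_\alpha\in\F$ for $0<\alpha<\mu^+$, writing
$A_\alpha=\{g_\beta:\beta<\alpha\}$. At stage $\alpha$ we consider an
$A_\alpha$-basic set $V_\alpha\subs W$. By bookkeeping we arrange that
every $A_{\mu^+}$-basic subset of $W$ is considered $\mu^+$ times.
Since $\pi(V_\alpha)>\mu$, we can pick $g_\alpha$ so that
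$\coz g_\alpha\subs V_\alpha$ and
\begin{equation}\label{indep}
\coz g_\alpha\text{ includes no $A_\alpha$-basic set.}
\end{equation}
Each $\coz g_\alpha$ meets $Q$. So every $A_{\mu^+}$-basic $V\subs W$
contains a point $q_V\in Q$ with $g_\alpha(q_V)>0$ for cofinally many
$\alpha<\mu^+$.

Now build an increasing continuous sequence
$\langle T_i:i<\lambda^+\rangle$ of subsets of $\mu^+$ of size
$\le\lambda$, starting with $T_0=\{0\}$. For each
$\{g_\beta:\beta\in T_i\}$-basic set $V\subs W$, put into $T_{i+1}$ an
ordinal $\alpha>\sup T_i$ with $g_\alpha(q_V)>0$. Let
$T=\bigcup_i T_i$ and $A=\{g_\alpha:\alpha\in T\}$. Then $T$ has
cofinality $\lambda^+$, and for every $A$-basic $V\subs W$ we have
$g_\alpha(q_V)>0$ for cofinally many $\alpha\in T$. Any $\lambda$ many
$A$-basic sets are $A_\alpha$-basic for one such $\alpha$, and by
\eqref{indep} the $A$-neighbourhood $\coz g_\alpha$ of $q_V$ includes
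none of them. Thus the points $e_A(q_V)$ have $\pi$-character
$\lambda^+$, and they are dense in the open set $e_A[W]$.

Suppose that $X$ is compact, and let $C$ be the set of all $x$ such
that $g_\alpha(x)=0$ for all sufficiently large $\alpha\in T$. Then
$[C]_A=C$, and $C$ contains none of the points $q_V$ just considered.
It remains to see that $C$ is $A$-dense. Given a non-empty $A$-open
set $O$, take an $A$-basic set $O'$ whose closure lies in $O$, and a
non-zero $\beta\in T$ for which $O'$ is $A_\beta$-basic. Applying
\eqref{indep} to the indices in increasing order, we see that $O'$
meets every finite intersection of sets $\{g_\alpha<\varepsilon\}$
with $\alpha\in T\setminus\beta$ and $\varepsilon>0$. By compactness,
all these $g_\alpha$ vanish at some point of $\overline{O'}$, and this
point is in $O\cap C$.
\end{proof}

The next proposition supplies one step of the main construction. Its
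proof uses Shapirovskii's device of choosing the members of a
$\pi$-base outside a growing set of points; compare \cite{G} and
\cite[Theorem 1]{JSSz}. If $s$ selects a point from each non-empty
open subset of $X$ and $B\subs\F$, we put
$$S(B)=\{s(O):O\text{ is $B$-basic}\}.$$
This is a $B$-dense set of size at most $|B|+\omega$.

\begin{proposition}\label{step}
Let $\F$ be a $\pi$-family on $X$ and let $\kappa>\lambda$. Let $V$ be
a non-empty open set all of whose non-empty open subsets have both
density and $\pi$-weight $\kappa$.
\begin{enumerate}[\upshape(i)]
\item If $\kappa=\lambda^+$ and $\F$ is as in {\upshape(b)}, then $V$
has a non-empty tame open subset.
\item Suppose that $V$ is not tame, that $A\subs\F$ and $D\subs X$ have
size $<\kappa$, and that a selector $s$ is given. Then we can add to
$A$ at most $\lambda^+$ members of $\F$, with cozero sets included in
$V$, so that the resulting set $A'$ satisfies
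$V\not\subs[D\cup S(A')]_{A'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) take $A=D=\emptyset$ and any selector $s$. Fix a
$\pi$-base $\{V_\alpha:\alpha<\kappa\}$ of $V$. We choose
$g_\alpha\in\F$ by recursion on $\alpha<\kappa$. The set
$$D_\alpha=D\cup S\big(A\cup\{g_\beta:\beta<\alpha\}\big)$$
has size $<\kappa=d(V_\alpha)$, so we can arrange that
$\coz g_\alpha\subs V_\alpha\setminus D_\alpha$. The sets
$\coz g_\alpha$ then form a $\pi$-base of $V$.

(i) Let $B=\{g_\alpha:\alpha<\lambda^+\}$. Every point of $[S(B)]_B$
is in the $B$-closure of some $D_\alpha$, and hence outside
$\coz g_\beta$ for all $\beta\ge\alpha$. So it lies in at most
$\lambda$ members of our $\pi$-base. By (b), the $B$-interior of
$[S(B)]_B$ meets $\coz g_0$, and the intersection is a tame open
subset of $V$.

(ii) As $V$ is not tame, there are $x\in V$ and a set $T\subs\kappa$
of order type $\lambda^+$ with $g_\alpha(x)>0$ for all $\alpha\in T$.
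Put $A'=A\cup\{g_\alpha:\alpha\in T\}$. Every subset of $D\cup S(A')$
of size $\le\lambda$ lies in $D_\alpha$ for some $\alpha\in T$, and so
misses the $A'$-neighbourhood $\coz g_\alpha$ of $x$. Therefore
$x\notin[D\cup S(A')]_{A'}$.
\end{proof}

We shall iterate (ii), always adding the new functions and the new
points inside the region that is still well behaved. This will protect
what was achieved at earlier stages.

\begin{proof}[\bf Proof of theorem \ref{exact}]
Let $\mathcal B$ be a $\pi$-base of order $\le\lambda$. Each member of
$\mathcal B$ included in $U$ meets a given dense subset of $U$, which
yields (a). For (b), form $\F$ by choosing for each $B\in\mathcal B$ a
non-zero continuous function with cozero set inside $B$. Every point
of $X_A$ has at most $\lambda$ non-zero coordinates, and this implies
$t(X_A)\le\lambda$. Indeed, if $y\in\overline M$, a closing-off
argument of length $\omega$ gives $M_0\subs M$ and $J\subs A$, both of
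size $\le\lambda$, such that $y$ and all points of $M_0$ vanish
outside $J$, and $y\rest J$ is in the closure of the projection of
$M_0$ to $I^J$. Then $y\in\overline{M_0}$.

For compact $X$, proposition \ref{dens} shows that (b) implies (a). So
it remains to assume (a) and (b) and to prove that $X$ is tame. If it
is not, then some non-empty open set $U$ has no non-empty tame open
subset. Shrinking $U$, we may assume that all its non-empty open
subsets have the same density $\kappa$. By (a), we have
$\kappa>\lambda$ and these subsets all have $\pi$-weight $\kappa$.
By proposition \ref{step}(i), in fact $\kappa>\lambda^+$.

Pick $g\in\F$ with $W=\coz g\subs U$. Let $A_0=\{g\}$ and let $D_0$ be
a countable $A_0$-dense set. We shall define increasing sequences of
sets $A_\xi\subs\F$ and $D_\xi\subs X$ of size $\le\lambda^+$, for
$\xi\le\lambda^+$, with $D_\xi$ being $A_\xi$-dense. Write
$$C_\xi=[D_\xi]_{A_\xi}$$
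and let $G_\xi$ be the $A_\xi$-interior of $C_\xi$. By (b), $G_\xi$ is
$A_\xi$-dense. For $\eta\le\xi$ we require:
\begin{enumerate}
\item[(R1)] $D_\xi\subs C_\eta$;
\item[(R2)] every $A_\xi$-neighbourhood of a point of
$X\setminus G_\eta$ is an $A_\eta$-neighbourhood of that point.
\end{enumerate}
These requirements imply
\begin{equation}\label{decr}
C_\xi\subs C_\eta\quad\text{and}\quad G_\xi\subs G_\eta.
\end{equation}
The first inclusion holds because
$C_\xi\subs[D_\xi]_{A_\eta}\subs[C_\eta]_{A_\eta}=C_\eta$. For the
second, suppose that $x\in G_\xi\setminus G_\eta$. Then $C_\eta$ is an
$A_\xi$-neighbourhood of $x$, and hence an $A_\eta$-neighbourhood by
(R2). This means that $x\in G_\eta$, a contradiction.

At a limit $\xi$ we take unions. Every $A_\xi$-basic set is
$A_\zeta$-basic for some $\zeta<\xi$, so $D_\xi$ is $A_\xi$-dense and
both requirements are preserved.

To pass from $\xi$ to $\xi+1$, we consider an $A_\xi$-basic set
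$W_\xi\subs W$. By bookkeeping we arrange that every
$A_{\lambda^+}$-basic subset of $W$ is considered at some stage.
Choose a non-empty $A_\xi$-open set $V$ whose $A_\xi$-closure lies in
$W_\xi\cap G_\xi$. Choose a selector $s$ with $s(O)\in C_\xi$ whenever
$O$ meets $C_\xi$. Apply proposition \ref{step}(ii) to $V$, $A_\xi$,
$D_\xi$ and $s$, and put
$$A_{\xi+1}=A',\qquad D_{\xi+1}=D_\xi\cup S(A').$$
Then $D_{\xi+1}$ is $A_{\xi+1}$-dense, and
\begin{equation}\label{miss}
W_\xi\not\subs C_{\xi+1}.
\end{equation}

All the new functions vanish on the complement of the $A_\xi$-closure
of $V$, which is an $A_\xi$-open set including $X\setminus G_\xi$.
Hence (R2) holds for the pair $\xi,\xi+1$. By \eqref{decr} and the
inductive hypothesis, it then holds for all pairs $\eta,\xi+1$.

Next, every $A_{\xi+1}$-basic set $O$ meets $C_\xi$. This is clear if
$O\subs G_\xi$. Otherwise (R2) shows that $O$ has non-empty
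$A_\xi$-interior, so it meets $D_\xi$. The choice of $s$ now gives
$D_{\xi+1}\subs C_\xi$, and (R1) follows from \eqref{decr}. This
completes the recursion.

By \eqref{decr} and \eqref{miss}, the set $C_{\lambda^+}$ includes no
$A_{\lambda^+}$-basic subset of $W$. So the $A_{\lambda^+}$-dense set
$G_{\lambda^+}$ misses the non-empty $A_{\lambda^+}$-open set $W$,
which is absurd.
\end{proof}

One more observation is needed to pass from a single open set to a
dense one.

\begin{proposition}\label{loc}
Let $V$ be a non-empty open subset of $Y$. Then $Y$ has an image $Y'$
with $w(Y')\le w(Y)$ in which some dense open subspace is homeomorphic
to an open subspace of $V$.
\end{proposition}

\begin{proof}
Take a continuous $h:Y\to I$ with $\emptyset\ne\coz h\subs V$. If
$\coz h$ is closed, it is a retract of $Y$ and can serve as $Y'$.
Otherwise regard $Y$ as a subspace of $I^{w(Y)}$, and let $Y'$ be its
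image under $y\mapsto(h(y),h(y)\cdot y)$. The origin is a non-isolated
point of $Y'$, and its complement is homeomorphic to $\coz h$.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{main}]
Let $Y$ be an image of $X$ of weight $\le\lambda^+$. The
$\pi$-character of a point does not change on passing to an open
subspace. So, applying the hypothesis to the spaces $Y'$ of
proposition \ref{loc}, we find that $Y$ has a dense open set of points
of $\pi$-character $\le\lambda$. In particular, $Y$ is almost
$\lambda$-tight. Thus (b) holds for the family $\F$ of all non-zero
continuous functions from $X$ to $I$, and (a) holds by proposition
\ref{dens}. Theorem \ref{exact} now gives $\psw(X)\le\lambda$.
\end{proof}

The same verification of (b) works for tightness. Since
$\pi\chi(X)\le\lambda$ clearly implies (a), we obtain another
extension of Shapirovskii's theorem.

\begin{corollary}\label{tight}
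Let $X$ be compact or satisfy {\upshape(a)}. If every image of $X$ of
weight $\le\lambda^+$ has a non-empty open subspace of tightness
$\le\lambda$, then $\psw(X)\le\lambda$. In particular, every space $X$
satisfies
$$\psw(X)\le\pi\chi(X)\cdot p\,t(X).$$
\end{corollary}

A space that is not pseudocompact has an infinite discrete family of
open sets, and so it maps onto a dense subspace of the separable cube
$I^{\mathfrak c}$. Its projective $\pi$-character is therefore at least
$\mathfrak c$, even if the space is the real line. The bound in
corollary \ref{tight} does not have this defect.

With open sets in place of functions, theorem \ref{exact} needs no
separation axiom at all.

\begin{corollary}
An arbitrary topological space has a $\pi$-base of order $\le\lambda$
if and only if it satisfies {\upshape(a)} and has a $\pi$-base
$\mathcal P$ such that every subfamily of $\mathcal P$ of size
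$\le\lambda^+$ generates an almost $\lambda$-tight topology.
\end{corollary}

\begin{proof}
A family of order $\le\lambda$ generates a topology of character
$\le\lambda$, so the conditions are necessary. For sufficiency, repeat
the proofs of proposition \ref{step} and theorem \ref{exact} with
$\mathcal P$ in place of $\F$. Read $\coz P$ as $P$, and let the
$A$-basic sets be the non-empty finite intersections of members of
$A$. Regularity was used only to choose $V$ at the successor step, in
order to get (R2). Now we may take $V=W_\xi\cap G_\xi$, because adding
subsets of $V$ to a subbase gives no new neighbourhoods to the points
outside $V$.
\end{proof}

We turn to the limits of theorem \ref{main}. By proposition \ref{loc},
its hypothesis says that the points of $\pi$-character $>\lambda$ are
nowhere dense in each small image. For compact spaces, one might hope
that \emph{meager} would do in place of \emph{nowhere dense}. One
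might also hope for a true reflection theorem, saying that
$\psw(X)\le\lambda$ whenever all images of weight $\le\lambda^+$ have
$\pi$-bases of order $\le\lambda$. This would imply theorem
\ref{main}, by the argument of \cite[Theorem 1]{JSSz}. (For reflection
of other properties in small images, see \cite{MP} and the work of
Tkachenko and Tkachuk discussed there.) A single construction refutes
both statements.

\begin{theorem}\label{sharp}
Let $\mu$ be a singular cardinal of countable cofinality, or let
$\mu=\omega$ and assume $\mathfrak b=\omega_1$. Then there is a
compact space $X$ with $\psw(X)=\mu^+$ that has the following
properties.
\begin{enumerate}[\upshape(i)]
\item In every image of $X$, the points of $\pi$-character $>\mu$ form
a meager set.
\item If $\lambda=\lambda^\omega<\mu$, then every image of $X$ of
weight $\le\lambda^+$ has a $\pi$-base of order $\le\lambda$.
\end{enumerate}
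If $\mu$ is singular and $\square_\mu$ holds, then $X$ can be chosen
so that the conclusion of {\upshape(ii)} holds for every infinite
$\lambda<\mu$.
\end{theorem}

The space is a compact relative of the first countable examples on
$\prod_n\omega_n$ in \cite{JSSz}. The idea of making clopen a family
of closed sets that decreases modulo finite comes from the ccc
compacta of Bell \cite{B} and Todor\v{c}evi\'c \cite{T}.

\begin{proof}
We use regular cardinals $\mu_n$ with supremum $\mu$ and a sequence
$\langle f_\alpha:\alpha<\mu^+\rangle$ in $\prod_n\mu_n$ that is
strictly increasing modulo finite. For singular $\mu$, Shelah's
theorem \cite[II.1.5]{S} lets us take the $\mu_n$ increasing and below
$\mu$, and the sequence cofinal modulo finite, that is, a scale. For
$\mu=\omega$, let $\mu_n=\omega$ and use $\mathfrak b=\omega_1$ to get
an unbounded sequence of increasing functions. Such a sequence is
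unbounded on every infinite set of coordinates.

Let $K=\prod_n(\mu_n+1)$, and let $E$ be the set of all $b\in K$ with
$b(n)=\mu_n$ for all but finitely many $n$. Then $|E|=\mu$, and in
both cases
\begin{equation}\label{unb}
\text{if $b\in K$ eventually exceeds each $f_\alpha$, then $b\in E$.}
\end{equation}
Identify $b\in E$ with the point of $K\times2^{\mu^+\times\omega}$
whose first component is $b$, and whose coordinate $(\alpha,m)$ is $1$
exactly when $b(n)>f_\alpha(n)$ for all $n\ge m$. Let $X$ be the
closure of $E$ in this product. We write $b_x$ for the first component
of $x\in X$, and $H_{\alpha,m}$ for the clopen set of points of $X$
whose coordinate $(\alpha,m)$ is $1$. An inclusion between clopen sets
can be checked on $E$, so we have:
\begin{enumerate}
\item[(H1)] if $k\le m$, then $H_{\alpha,k}$ consists of those
$x\in H_{\alpha,m}$ with $b_x(n)>f_\alpha(n)$ for $k\le n<m$;
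\item[(H2)] if $f_\alpha(n)\le f_\beta(n)$ for all $n\ge m$, then
$H_{\beta,m}\subs H_{\alpha,m}$.
\end{enumerate}
In particular, $H_{\alpha,m}$ increases with $m$, and the open sets
$H_\alpha=\bigcup_mH_{\alpha,m}$ decrease with $\alpha$.

We first show that $\pi(X)>\mu$. Given $\mu$ many non-empty basic
clopen sets, choose $\beta<\mu^+$ above all the indices $\alpha$ that
they involve. Let $O$ be one of these sets and pick $b\in O\cap E$.
For large enough $n$, changing $b(n)$ from $\mu_n$ to $f_\beta(n)$
produces a point of $O\setminus H_{\beta,0}$. So the non-empty open
set $H_{\beta,0}$ includes none of the given sets. Since $d(X)\le\mu$,
condition (a) fails for the cardinal $\mu$. As $w(X)\le\mu^+$, we
conclude that $\psw(X)=\mu^+$.

\smallskip
(i) Let $L=\bigcap_\alpha H_\alpha$. Suppose that $x\notin L$, say
$x\notin H_\delta$. If $\beta>\delta$ and $k<\omega$, then for large
$m$ the neighbourhood $X\setminus H_{\delta,m}$ of $x$ misses
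$H_{\beta,k}$. Hence the basic clopen sets involving only indices
$\alpha\le\delta$ contain a local base at $x$, and $\chi(x,X)\le\mu$.

If $x\in L$, then (H1) shows that $x$ is determined by $b_x$ and that
$b_x$ eventually exceeds each $f_\alpha$. So $b_x\in E$ by
\eqref{unb}. Thus $L$ is the union of the sets
$$L_k=\{x\in L:b_x(n)=\mu_n\text{ for all }n\ge k\}.$$
Each $L_k$ is scattered, because it maps continuously and injectively
into $\prod_{n<k}(\mu_n+1)$.

Now let $Y$ be an irreducible image of a closed set $Z\subs X$. A
scattered set of non-isolated points of $Z$ is nowhere dense in $Z$,
so the points of $Z$ of $\pi$-character $>\mu$ form a meager subset of
$Z$. Its image is meager in $Y$, and by \eqref{irr} it contains every
point of $Y$ of $\pi$-character $>\mu$.

\smallskip
(ii) We shall use the following property of $\lambda$.
\begin{enumerate}
\item[$(*)$] Every subset of $\mu^+$ of order type $\lambda^+$ has a
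cofinal subset $\Gamma$ for which there is $m_0$ such that
$f_\alpha(n)\le f_\beta(n)$ whenever $\alpha<\beta$ are in $\Gamma$
and $n\ge m_0$.
\end{enumerate}
That $(*)$ holds if $\lambda=\lambda^\omega$ is a standard fact, whose
proof we recall. List the functions in question as
$\langle h_i:i<\lambda^+\rangle$. Put
$R_i=\{h_j(n):j<i,\ n<\omega\}\cup\{\mu\}$, and let $u_i(n)$ be the
least member of $R_i$ that is $\ge h_i(n)$. If $i$ has cofinality
$\omega_1$, then the range of $u_i$ lies in some $R_j$ with $j<i$. By
Fodor's lemma and $\lambda^\omega=\lambda$, there is a stationary set
of $i$ on which both $u_i=u$ and $\{n:h_i(n)=u(n)\}$ are constant. Let
$i<i'$ belong to this set. If $h_i(n)=u(n)$, then $h_{i'}(n)=h_i(n)$.
Otherwise $h_i(n)$ is a member of $R_{i'}$ below $u_{i'}(n)$, so
$h_i(n)<h_{i'}(n)$.

If $\square_\mu$ holds, then by \cite{CFM} the scale can be chosen
\emph{good}: each $\delta<\mu^+$ of uncountable cofinality has a
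cofinal subset on which $f_\alpha(n)$ strictly increases with
$\alpha$, for all $n$ beyond some fixed bound. Then $(*)$ holds for
every $\lambda<\mu$. Indeed, given a set of order type $\lambda^+$,
take such a cofinal subset of its supremum. Pick increasing sequences
$\alpha_i$ from the latter and $\beta_i$ from the given set, for
$i<\lambda^+$, with $\alpha_i<\beta_i<\alpha_{i+1}$. For $\lambda^+$
many $i$, the inequalities
$f_{\alpha_i}(n)<f_{\beta_i}(n)<f_{\alpha_{i+1}}(n)$ hold from the
same $n$ on, and the corresponding $\beta_i$ form the required set
$\Gamma$.

Assume $(*)$, and let $Y$ be an image of $X$ of weight $\le\lambda^+$.
A continuous real function on the compact space $X$ depends on only
countably many coordinates. So $Y$ is an image of the projection of
$X$ to $K\times2^{\Lambda\times\omega}$, for some
$\Lambda\subs\mu^+$ of size $\le\lambda^+$. In this projection we keep
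the notation $b_x$, $H_{\alpha,m}$ and $H_\alpha$, for
$\alpha\in\Lambda$; both (H1) and (H2) remain valid. By \eqref{irr},
it suffices to show that every closed subspace $Z$ of the projection
is tame.

For non-empty open $W\subs Z$, the set
$\Lambda(W)=\{\alpha\in\Lambda:W\cap H_\alpha\ne\emptyset\}$ is an
initial segment of $\Lambda$. So every non-empty open subset of $Z$
includes a non-empty open $W$ such that $\Lambda(N)=\Lambda(W)$ for
all non-empty open $N\subs W$. We show that any such $W$ is tame. For
$m<\omega$ and $R\subs\Lambda$, consider the continuous map on $W$
given by
$$\psi_{m,R}(x)=\big(b_x\rest m,\ \langle
1_{H_{\alpha,m}}(x):\alpha\in R\rangle\big).$$

If $\Lambda(W)$ has a cofinal subset $\Gamma$ of size $\le\lambda$,
let $\Psi$ consist of all $\psi_{m,R}$ with $R\subs\Gamma$ and
$|R|\le1$. Otherwise $\Lambda(W)$ has cofinality $\lambda^+$. In this
case take a cofinal $\Gamma\subs\Lambda(W)$ and $m_0$ as in $(*)$, and
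let $\Psi=\{\psi_{m,\Gamma}:m\ge m_0\}$. In both cases
$|\Psi|\le\lambda$ and every member of $\Psi$ has scattered range. In
the second case this is because, by (H2), the second component is a
non-increasing sequence of zeros and ones, and such sequences form a
copy of $\lambda^++1$.

We claim that every non-empty open $N\subs W$ includes a non-empty set
$\psi^{-1}(O)$ with $\psi\in\Psi$ and $O$ open. We may assume that $N$
is the trace on $W$ of a basic clopen set, involving a finite set $a$
of indices $\alpha$. As $H_\alpha$ misses $W$ for
$\alpha\notin\Lambda(W)$, we may also assume that
$a\subs\Lambda(W)$. If $a=\emptyset$, then $N$ itself has the required
form. Otherwise pick $\beta\in\Gamma$ with $\beta\ge\max a$. Since
$\beta\in\Lambda(N)$, for all large $m$ the set $N\cap H_{\beta,m}$ is
non-empty, and $H_{\beta,m}\subs H_{\alpha,m}$ for every
$\alpha\in a$. By (H1), for all large $m$ a point
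$x\in W\cap H_{\beta,m}$ then belongs to $N$ exactly when $b_x\rest m$
lies in a certain clopen set. So $N\cap H_{\beta,m}$ has the required
form.

Finally, the fibre of $\psi$ over an isolated point of $\psi[W]\cap O$
is an open subset of $\psi^{-1}(O)$. Hence the non-empty open fibres
of the members of $\Psi$ form a $\pi$-base of $W$. This $\pi$-base is
the union of at most $\lambda$ disjoint families, so $W$ is tame.
\end{proof}

Thus the version of theorem \ref{main} with meager sets fails in ZFC
at $\lambda=\aleph_\omega$. The reflection statement fails in ZFC at
every $\lambda=\lambda^\omega$, with $\psw(X)$ as large as we please.
At $\lambda=\omega$, however, our counterexamples use
$\mathfrak b=\omega_1$ and $\square_\mu$ respectively, and we have not
been able to remove these assumptions.

\begin{problem}
Is there, in ZFC, a compact space with no point-countable $\pi$-base
in each of whose images the points of uncountable $\pi$-character form
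a meager set? Is there one all of whose images of weight $\le\omega_1$
have point-countable $\pi$-bases?
\end{problem}

\end{document}
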